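\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Vtop}{V^{\mathrm{top}}}
\newcommand{\ang}[1]{\langle #1\rangle}
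\newcommand{\exEnd}{\hfill$\diamondsuit$}

\title{Irreducible tropical ideals and connectedness through codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropicalization of an irreducible variety over an algebraically closed field is connected through codimension one. We prove the analogue for the tropical ideals of Maclagan and Rinc\'on, which need not come from any field. If every tropical ideal strictly containing $I$ has smaller dimension, then the top-dimensional part of the variety of $I$ is connected through codimension one, and so is each of its transverse rational slices of positive dimension. No assumption is made on coefficients or multiplicities. The proof develops analytic continuation and a Chow-type algebraization argument for ideals of convergent tropical series, using only the elimination axiom of valuated matroids.
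\end{abstract}
\maketitle

\section{Introduction}

A point of $\R^n$ preorders the terms of a polynomial by weight, and a tropical variety records the preorders for which no polynomial of an ideal has a single leading term. For an irreducible variety over an algebraically closed valued field, the Structure Theorem \cite[Theorem 3.3.5]{MS15} says that this set is a pure, balanced polyhedral complex that is connected through codimension one. Connectedness is proved in \cite{EKL06,BJSST07,CP12}, and it underlies the algorithm of \cite{BJSST07} for computing tropical varieties.

Tropical scheme theory \cite{GG16,MR18} asks how much of this geometry survives without the field. Its basic objects are \emph{tropical ideals}: ideals of tropical polynomials that satisfy the elimination axiom of a valuated matroid. Maclagan and Rinc\'on showed that the variety $V(I)$ of a tropical ideal is a finite polyhedral complex. They asked for an analogue of the full Structure Theorem and noted that it would require a notion of irreducibility \cite[\S5]{MR18}. In \cite{MR22} they proved that the union $\Vtop(I)$ of the cells of maximal dimension is balanced.

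In this paper we prove the connectedness statement. We use a property that characterizes classical prime ideals, and call a tropical ideal \emph{irreducible} if every tropical ideal strictly containing it has smaller dimension. By the ascending chain condition, every proper tropical ideal lies in an irreducible one of the same dimension. In the following statements, $I\subseteq\T[x_1^{\pm1},\ldots,x_n^{\pm1}]$ is a tropical ideal of dimension $d\geq1$.

\begin{thma}[Corollary~\ref{coro:bertini}]\label{thm:A}
If $I$ is irreducible, then $\Vtop(I)$ is connected through codimension one.
\end{thma}

\begin{thma}[Corollary~\ref{coro:bertini}]\label{thm:B}
If $I$ is irreducible and $A\subseteq\R^n$ is a rational affine subspace of codimension less than $d$ that is transverse to $I$, then $\Vtop(I)\cap A$ is connected through codimension one.
\end{thma}

Transversality is an explicit general position condition on the cells of $V(I)$ and their recession cones; see Definition~\ref{def:transverse}.

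\begin{thma}[Corollary~\ref{coro:components}]\label{thm:C}
Let $I$ be arbitrary, and let $\Sigma_1$ be a maximal union of $d$-dimensional cells of $V(I)$ that is connected through codimension one. Then there is an irreducible tropical ideal $J\supseteq I$ of dimension $d$ with $\Vtop(J)\subseteq\Sigma_1$.
\end{thma}

Like the balancing theorem of \cite{MR22}, these results concern the cells of maximal dimension. We do not address purity.

Theorem~\ref{thm:B} is modelled on the tropical Bertini theorem of Maclagan and Yu \cite{MY21}, extended to all characteristics in \cite{G+21}. That theorem says that a dense set of hyperplanes cut the tropicalization of an irreducible variety in another such tropicalization, and it rests on toric Bertini theorems beginning with \cite{FMZ18}. Our conclusion is connectedness alone, but it holds for every transverse slice and needs no field. Our proof also applies to tropicalizations of prime ideals (Example~\ref{ex:classical}).

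The statements are algebraic, but the method is analytic. Friedenberg and Mincheva proposed studying tropical varieties through semirings of convergent series and their spaces of prime congruences \cite{FM22}. They identified the points of these spaces with valuated term preorders, with classes of flags of polyhedra, and with prime filters of polyhedral sets \cite{FM23}. They also showed that the least dimension of a member of the filter is the transcendence degree of the residue semifield. In this language, Theorem~\ref{thm:A} says that whenever $\Vtop(I)$ is the union of two $d$-dimensional polyhedral sets, some prime of transcendence degree at least $d-1$ lies on both.

For $d=1$ we follow the classical proof that an irreducible curve is connected. We project to a line, continue a set of sheets along the line, and show that the result is algebraic. The difficulty is that sums and intersections of tropical linear spaces need not be tropical linear spaces, so sets of sheets cannot simply be joined or split. Proposition~\ref{prop:separate} replaces the Chinese remainder theorem. Lemma~\ref{lem:glue} replaces gluing: it shows that convergence conditions, unlike general subspaces, cut down dimension by no more than the expected amount. For $d\geq2$ we slice, and Proposition~\ref{prop:descent} shows that the hypothesis needed for curves passes to the slice.

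\section{Preliminaries}\label{sect:prelim}

Let $\T=\R\cup\{-\infty\}$. We write $\oplus$ for the maximum and $+$ for ordinary addition. A function $f\in\T^X$ \emph{vanishes} at $u$ if $f_u=-\infty$, and it is \emph{zero} if it vanishes everywhere. For $E\subseteq X$ we regard $\T^E$ as the set of functions supported on $E$.

\begin{defi}
Let $X$ be countable. A \emph{linear space} is a nonempty set $\cV\subseteq\T^X$ that is closed under $\oplus$ and under adding constants in $\T$, and that has the following property. If $f,g\in\cV$ and $f_u=g_u\neq-\infty$, then some $h\in\cV$ vanishes at $u$ and satisfies $h\leq f\oplus g$, with equality wherever $f$ and $g$ differ. The \emph{rank} $\rk\cV$ is the supremum of $|Z|$ over the finite sets $Z$ for which the projection $\cV|_Z$ is $\T^Z$.
\end{defi}

Nonzero elements of minimal support are called \emph{circuits}. We write $f\perp y$ if $\max_u(f_u+y_u)$ is $-\infty$ or is attained twice. A \emph{weight} is a function $\psi:X\to\R$. We put
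\[
\|f\|_{\psi,Z}=\sup_{u\in Z}\,(f_u+\psi(u)),\qquad \|f\|_\psi=\|f\|_{\psi,X},
\]
and the positions at which a nonzero $f$ attains $\|f\|_\psi$ are its \emph{dominant terms}. We say that $f$ \emph{decays} for $\psi$ if $f_u+\psi(u)$ exceeds any given real number only finitely often.

For finite $X$, linear spaces are the sets of vectors of valuated matroids. We use the following standard facts; see \cite{MT01} and \cite[\S\S2--3]{MR18}.
\begin{enumerate}[label=(L\arabic*)]
\item For $Z\subseteq X$, the projection $\cV|_Z$ and the set of elements vanishing on $Z$ are linear spaces, and their ranks add up to $\rk\cV$.
\item $\cV$ is closed and is generated by its circuits. A circuit is determined by its support up to a constant. These supports are the circuits of a matroid of rank $|X|-\rk\cV$. Nested linear spaces of equal rank are equal.
\item $\cV^\perp$ is a linear space, $\cV^{\perp\perp}=\cV$, and $\cV^\perp|_E=(\cV\cap\T^E)^\perp$.
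\item For any weight, the sets of dominant terms of elements of $\cV$ are the nonempty unions of circuits of a matroid of rank $|X|-\rk\cV$, called the \emph{initial matroid}.
\end{enumerate}
Passing to large finite subsets extends (L1) to spaces of finite rank on a countable set. In particular, $\rk\cV\geq q$ if $\cV$ contains a \emph{triangular} family $f^1,\ldots,f^q$, meaning that there are positions $z_1,\ldots,z_q$ such that $f^a$ is nonzero at $z_a$ and vanishes at $z_{a+1},\ldots,z_q$.

We say that $f'$ \emph{agrees with $f$ up to} $\rho\in\T^X$ if $f'_u=f_u$ whenever $\max(f_u,f'_u)>\rho_u$. For fixed $\rho$ this is an equivalence relation. If we eliminate a position from $f$ using $g$, then the result agrees with $f$ up to $g$.

\begin{lemma}\label{lem:finite}
Let $\cV\subseteq\T^X$ be a linear space of finite rank.
\begin{enumerate}
\item If every element decays for $\psi$, then there is a set $Z$ with $|Z|\leq\rk\cV$ such that $\|f\|_\psi=\|f\|_{\psi,Z}$ for all $f\in\cV$.
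\item If $Z$ is finite and no nonzero element vanishes on $Z$, then any family in $\cV$ that is bounded above on $Z$ is bounded above by one element of $\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pick a nonzero $g\in\cV$ and a dominant term $z$ of $g$. If $z$ is not dominant in $f$, then eliminating $z$ using a rescaling of $g$ does not change the dominant terms of $f$. Now apply induction to the elements vanishing at $z$.

(2) Shrink $Z$ until $|Z|=\rk\cV$, and let $h^z\in\cV$ be $0$ at $z$ and vanish on the rest of $Z$. Eliminating all of $Z$ from $f$ gives zero, so $f\leq\bigoplus_z(f_z+h^z)$.
\end{proof}

The next lemma is our form of the division algorithm.

\begin{lemma}\label{lem:division}
Let $\cV\subseteq\T^X$ be a linear space, $\psi$ a weight and $Z\subseteq X$. Suppose that $f\in\cV$ and $g^z\in\cV$, for $z\in Z$, decay for $\psi$, and that $g^z_z=0$. Suppose there are $\delta>0$ and a height function $Z\to\Z_{\geq0}$ such that, for all $u\neq z$, either
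\begin{enumerate}[label=(\roman*)]
\item $g^z_u+\psi(u)\leq\psi(z)-\delta$, or
\item $g^z_u+\psi(u)\leq\psi(z)$, and $u$ lies outside $Z$ or has smaller height than $z$.
\end{enumerate}
Then there is a decaying $\rho$, and a sequence in $\cV$ bounded above by $f\oplus\rho$, whose pointwise limit vanishes on $Z$ and agrees with $f$ up to $\rho$ outside $Z$. Moreover,
\[
\rho\leq\sup_{z\in Z}\big(\|f\|_{\psi,Z}-\psi(z)+g^z\big).
\]
In particular $\|\rho\|_\psi\leq\|f\|_{\psi,Z}$. If \textup{(i)} always holds, then $\|\rho\|_\psi\leq\|f\|_{\psi,Z}-\delta$.
\end{lemma}
\begin{proof}
A \emph{path} is a sequence $z_0,\ldots,z_k$ with $z_0,\ldots,z_{k-1}\in Z$ and with consecutive entries distinct. Its \emph{value} is $f_{z_0}+\sum_l g^{z_{l-1}}_{z_l}$, and its \emph{level} is its value plus $\psi(z_k)$. Let $\rho_u$ be the supremum of the values of the paths with $k\geq1$ that end at $u$.

Extending a path does not raise its level. The paths of level above a given real number form a forest with finitely many roots, finite branching and no infinite branch. There are therefore finitely many of them. This gives all the claims about $\rho$.

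We maintain an element of $\cV$ and a set of paths, such that each entry of the element on $Z$ is at most the value of one of the paths ending there. Start with $f$ and the paths with $k=0$. At each step, take a path of highest level among those ending in $Z$, say at $z$. Eliminate $z$ using a rescaling of $g^z$, and replace the path by its one-step extensions. No path is taken twice, so the entries on $Z$ tend to $-\infty$. A pointwise convergent subsequence has the required properties.
\end{proof}

We now turn to tropical ideals. Let $M\cong\Z^n$ and $N_\R=\operatorname{Hom}(M,\R)$. We view $\T[M]$ as the set of finitely supported functions $M\to\T$, so that multiplication by a monomial is translation. A point $w\in N_\R$ gives the weight $\ang{w,\cdot}$.

\begin{defi}[\cite{MR18}]
A \emph{tropical ideal} is a translation-invariant linear space $I\subseteq\T[M]$. Its \emph{variety} $V(I)$ is the set of $w\in N_\R$ at which no element of $I$ has a single dominant term. The \emph{matroid of $I$} is the matroid on $M$ whose dependent sets are those supporting a nonzero element of $I$.
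\end{defi}

\begin{theorem}[Maclagan--Rinc\'on]\label{thm:MR}
Let $I\subseteq\T[M]$ be a tropical ideal.
\begin{enumerate}
\item \cite[Theorem 3.11]{MR18} Tropical ideals satisfy the ascending chain condition.
\item \cite[\S5]{MR18} The set $V(I)$ is cut out by finitely many elements of $I$, and it is the support of a finite polyhedral complex $\Sigma(I)$ with rational slopes. Every finite subset of $M$ lies in a finite set $E$ such that the initial matroid of $I\cap\T^E$ is constant on the relative interior of each cell.
\item \cite[Theorem 1.2]{MR22} We have $\dim I=\dim V(I)$, and the cells of this dimension are balanced with positive weights.
\item \cite[\S\S2.3, 4]{MR22} The initial ideal of $I$ at $w$ is a tropical ideal whose variety is the star of $V(I)$ at $w$. If $M_0\subseteq M$ is a direct summand, then $V(I\cap\T[M_0])$ is the projection of $V(I)$.
\item \cite[Theorem 1.3]{MR22} Substituting real numbers for some of the variables in all elements of $I$ gives a tropical ideal.
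\end{enumerate}
\end{theorem}

In (2), the complex comes from the Gr\"obner complex of the homogenization of $I$, and $E$ is a translate of a dilated simplex. We record two elementary lemmas.

\begin{lemma}\label{lem:onto}
Let $\Sigma$ be a nonempty, positively weighted, balanced complex of pure dimension $d\geq1$. A linear map to $\R^d$ that is injective on each cell maps $\Sigma$ onto $\R^d$. In particular, some cell has a $d$-dimensional recession cone.
\end{lemma}
\begin{proof}
The image is closed and has nonempty interior. By balancing, the facets at any ridge map to both sides of the image of that ridge. So the boundary of the image has dimension at most $d-2$ and cannot separate $\R^d$.
\end{proof}

The \emph{width} of a nonzero univariate Laurent polynomial is the difference between its extreme exponents.

\begin{lemma}\label{lem:univariate}
Let $f$ be a nonzero element of least width in a tropical ideal $I\subseteq\T[\Z]$. If $\eta\notin V(I)$, then $f$ has a single dominant term at $\eta$.
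\end{lemma}
\begin{proof}
Let $k$ be the width of $f$. Take $h\in I$ with a single dominant term $z$ at $\eta$, supported in $[0,m]$ with $m\geq k$. Any $k$ consecutive exponents are independent, so $\rk(I\cap\T^{[0,m]})\leq m+1-k$.

Suppose that $f$ has several dominant terms. Order $[0,m]$ as $z,z+1,\ldots,m,z-1,\ldots,0$, and consider the $m+1-k$ translates of $f$ supported in $[0,m]$. The last dominant term of a translate is its smallest one if that is less than $z$. Otherwise it is the largest one, which exceeds $z$. These positions are distinct and differ from $z$. So the initial matroid has corank at least $m+2-k$, contradicting (L4).
\end{proof}

Finally, we define the germ of a tropical scheme at a point. As in the dual Nullstellensatz of \cite{GP18}, we consider the space of \emph{solutions}
\[
L(I)=\{y\in\T^M: f\perp y\text{ for all }f\in I\}.
\]
By (L3), $L(I)|_E=(I\cap\T^E)^\perp$ for finite $E$. Eliminating on larger and larger finite sets and passing to a limit shows that $L(I)$ is a linear space.

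\begin{defi}
For $p\in V(I)$, let $L_p(I)$ be the linear space of those $y\in L(I)$ for which $y-\ang{p,\cdot}$ is bounded above. The \emph{ideal of the germ at $p$} is
\[
I_{(p)}=\{f\in\T[M]:f\perp y\text{ for all }y\in L_p(I)\}.
\]
We say that $I$ is \emph{determined at $p$} if $I_{(p)}=I$.
\end{defi}

Since $I_{(p)}\cap\T^E=(L_p(I)|_E)^\perp$, the set $I_{(p)}$ is a tropical ideal containing $I$. Its variety contains $p$. It is itself determined at $p$, because $L_p(I)\subseteq L_p(I_{(p)})$.

\begin{example}\label{ex:classical}
Let $I$ be the tropicalization of a prime ideal over an algebraically closed field with value group $\R$, and let $p\in V(I)$. The points of the variety lying over $p$ are Zariski dense \cite{Pay09}. Evaluations at these points therefore span the dual of any finite-dimensional space of regular functions. Their linear combinations tropicalize into $L_p(I)$, so $I$ is determined at $p$.\exEnd
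\end{example}

\begin{example}
The non-realizable line of \cite[Example 2.8]{MR18} has Hilbert function $k\mapsto k+1$. No one-dimensional tropical ideal has a smaller value in any degree, since the powers of some variable are independent. So this ideal is irreducible.\exEnd
\end{example}

\section{Results}\label{sect:results}

In Sections~\ref{sub:series}--\ref{sub:curves} we assume that $\dim I=1$. Choose a primitive $x\in M$ that is nonconstant on every edge of $V(I)$, and write $M=\Z x\oplus M'$. We denote elements of $M$ by $(i,c)$ and points of $N_\R$ by $(b,w')$. For $c\in M'$, the \emph{column} $c$ is $\Z\times\{c\}$.

\subsection{Series over an interval.}\label{sub:series}

Let $W\subsetneq\R$ be a closed interval, possibly a point or a half-line. Let $A_W$ be the set of $f\in\T^M$ that are supported on finitely many columns and decay for the weight $bi$ for every $b\in W$. If $W$ is unbounded above (resp.\ below), we also require that $i$ be bounded above (resp.\ below) on the support of $f$. These are variants of the convergent series of \cite{FM22}. For $b\in W$, define $\bar f_b\in\T[M']$ by
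\[
\bar f_b(c)=\max_i\,(f_{i,c}+bi).
\]

A \emph{dominated limit} in $A_W$ is the pointwise limit of a sequence that is bounded above by one element of $A_W$. In $A_b=A_{\{b\}}$, on a fixed finite set of columns, dominated convergence is the same as convergence in the metric $\sup_{i,c}|\exp(f_{i,c}+bi)-\exp(g_{i,c}+bi)|$.

The set of dominated limits of elements of a linear space is again a linear space. Indeed, we can rescale two approximating sequences so that they match at the position to be eliminated, eliminate it, and pass to a subsequence.

\begin{defi}
An \emph{ideal over $W$} is a translation-invariant linear space $H$ with $I\subseteq H\subseteq A_W$ that is closed under dominated limits. For finite $K\subseteq M'$, let $H_K$ be the set of elements supported on the columns in $K$. We call $K$ \emph{dependent} for $H$ if $H_K$ is nonzero.
\end{defi}

If $J$ is an ideal over $b$ and $b\in W$, then $J\cap A_W$ is an ideal over $W$. We begin with a version of Weierstrass division.

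\begin{lemma}\label{lem:weierstrass}
Let $H$ be an ideal over $W$, let $f,g\in H$, and suppose that $g$ is nonzero on the column $c$. For all large $q$ there is an $f'\in H$ that vanishes at $(i,c)$ for $|i|>q$ and elsewhere agrees with $f$ up to some $\rho\in A_W$ with
\[
\bar\rho_b\leq\bar g_b-\bar g_b(c)+\mu_q\qquad\text{for all }b\in W,
\]
where $\mu_q\to-\infty$ as $q\to\infty$. If $W=\{b\}$, then the lower bound on $q$ depends only on $g$, and $\mu_q\leq\bar f_b(c)$.
\end{lemma}
\begin{proof}
First let $W=[\alpha,\beta]$. Put $h(i)=\max(\alpha i,\beta i)$ and $Z=\{(i,c):|i|>q\}$. Let $\psi=h$ on column $c$, and let $\psi=h-C$ on the other columns, with $C$ large. For $z=(i,c)$ with $i>q$, let $g^z$ be the rescaled translate of $g$ for which $z$ is the largest $\beta$-dominant term of column $c$. For $i<-q$, use the smallest $\alpha$-dominant term instead.

For $i>q$ we have $h(i+m)-h(i)=\max(\beta m,\alpha m-(\beta-\alpha)i)$, and there is a symmetric formula for $i<-q$. So for large $q$, Lemma~\ref{lem:division} applies with height $|i|$. Put $\mu_q=\|f\|_{\psi,Z}$. Column $c$ of $\mu_q-\psi(z)+g^z$ has norm at most $\mu_q$ for $\psi$, and hence for $bi$ when $b\in W$. This gives the bound on $\rho$.

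If $W=[\alpha,\infty)$, take $h(i)=\alpha i$ and $Z=\{(i,c):i<-q\}$. Choose $q$ so large that $f$ vanishes for $i>q$ and every $g^z$ is supported in $i\leq0$, and argue as before. The remaining case is symmetric.
\end{proof}

Taking $f=g$ shows that $g$ can be replaced, without using new columns, by an element whose column $c$ is nonzero and finitely supported.

\begin{lemma}\label{lem:fiber}
If $J$ is an ideal over $b$, then $\bar J=\{\bar f_b:f\in J\}$ is a tropical ideal in $\T[M']$.
\end{lemma}
\begin{proof}
Only elimination needs proof. We drop the subscript $b$. Suppose $\bar f(c)=\bar g(c)\neq-\infty$, and take $q$ as in Lemma~\ref{lem:weierstrass}. Choose $2q+2$ translates $f^a$ of $f$ by multiples of $x$, rescaled so that $\bar f^a=\bar f$. Take them so far apart that, in each column of $f$, no two attain their maximum at the same position.

Apply Lemma~\ref{lem:weierstrass} to each $f^a$. The errors satisfy $\bar\rho\leq\bar g$. So in the columns where $\bar f>\bar g$, the maxima and their positions do not change. Now treat the $2q+1$ remaining positions of column $c$ in turn. At each one, use an element with largest entry there to eliminate that position from the others, and discard this element. It is only ever rescaled by nonpositive constants, so each surviving element keeps its own maximal positions in the columns where $\bar f>\bar g$.

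We end with $h\in J$ that vanishes on column $c$ and has $\bar h\leq\bar f\oplus\bar g$, with equality where $\bar f>\bar g$. Exchanging $f$ and $g$ gives a second element $h'$, and $\bar h\oplus\bar h'$ is the required elimination.
\end{proof}

Since $I\subseteq J$, the set $\{b\}\times V(\bar J)$ lies in $V(I)$ and is finite. By Theorem~\ref{thm:MR}(4), $\bar J$ contains a nonzero polynomial in each single variable. Its matroid therefore has finite rank. We call this the \emph{matroid of $J$}; its finite dependent sets are the dependent sets of columns.

\begin{defi}
An ideal $J$ over $b$ is \emph{regular} if, for every minimal dependent set $K$ and every $c\in K$, there is an $f\in J_K$ whose column $c$ has a single dominant term for the weight $bi$.
\end{defi}

\subsection{Changing the interval.}

The first lemma of this section localizes an ideal over an interval at a general point of that interval.

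\begin{lemma}\label{lem:localize}
Let $H$ be an ideal over $W$. For $b\in W$, let $H^b$ be the set of dominated limits in $A_b$ of elements of $H$. For all but countably many $b$:
\begin{enumerate}
\item $H^b$ is a regular ideal over $b$ with the same dependent sets as $H$;
\item if $(H^b)_K$ contains a nonzero polynomial, then so does $H_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(K,c)$ with $c\notin K$ \emph{reducible} if some element of $H_{K\cup\{c\}}$ is nonzero on column $c$. In that case choose such an element $g^{K,c}$ whose column $c$ is finitely supported and has least width. We exclude the countably many $b$ for which one of these columns has several dominant terms.

We claim that for each $(K,c)$ there is a constant $C$ with the following property. If $f\in H_{K\cup\{c\}}$ and $\bar f_b(c)\leq\mu\in\R$, then some element of $H_K$ agrees with $f$ on the columns in $K$ up to a $\rho$ with $\bar\rho_b\leq\mu+C$.

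We may assume that the pair is reducible. Let $w$ be the width of column $c$ of $g=g^{K,c}$. By Lemma~\ref{lem:weierstrass}, we may assume that column $c$ of $f$ is supported in $[-q,q]$ with $q\geq w$. There are $2q+1-w$ translates of $g$ with column $c$ supported in $[-q,q]$. Let $Z$ be the set of their dominant terms in that column. Apply Lemma~\ref{lem:division}, with weight $bi$ on column $c$ and $bi-C$ elsewhere. Since $Z$ is finite, the limit $f'$ is dominated in $A_W$, and so it lies in $H$. It vanishes on $Z$ and satisfies the required bound.

It remains to see that $f'$ vanishes on column $c$. Let $\mathcal U$ be the linear space formed by the columns $c$ of those elements of $H_{K\cup\{c\}}$ whose column $c$ is supported in $[-q,q]$. By minimality of $w$, we have $\rk\mathcal U\leq2q+1-w=|Z|$. Dividing each translate of $g$ by the others shows that $\mathcal U|_Z=\T^Z$. By (L1), an element of $\mathcal U$ that vanishes on $Z$ is zero. This proves the claim.

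(1) Suppose that a dominated sequence in $H$ tends to an element of $(H^b)_K$. Its finitely many columns outside $K$ have norms tending to $-\infty$, and the claim lets us remove them one at a time. So $(H^b)_K$ is the metric closure of $H_K$. Thus $H^b$ is an ideal over $b$ with the same dependent sets as $H$. The elements $g^{K\smallsetminus\{c\},c}$ show that it is regular.

(2) Write $K=\{c_1,\ldots,c_r\}$, and call $c_l$ reducible if $(\{c_1,\ldots,c_{l-1}\},c_l)$ is. Let $g^l$ be the element chosen for this pair. Let $S$ be the union of the non-reducible columns. Looking at the last nonzero column, and using the description of $(H^b)_K$ in (1), we see that $S$ supports no nonzero element of $H^b$.

Let $X_m$ be the set of $(i,c_l)$ with $|i|\leq m$ and $c_l$ reducible. Let $\cV\subseteq\cV'$ be the sets of elements of $H$ and of $H^b$ supported on $S\cup X_m$. Then $\rk\cV'\leq|X_m|$. For large $m$, take any translate of $g^l$ whose column $c_l$ lies in $X_m$. We can bring it into $\cV$ by treating the earlier reducible columns in decreasing order, first with Lemma~\ref{lem:weierstrass} and then by finitely many eliminations of extreme terms. This does not change column $c_l$, so the resulting elements are triangular. Hence $\rk\cV\geq|X_m|-O(1)$.

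Put $Z=\{(i,c)\in S:|i|>m\}$. The translates of a nonzero polynomial in $(H^b)_K$ give $2m-O(1)$ triangular elements of $\cV'$ vanishing on $Z$. So for large $m$,
\[
\rk\cV|_Z\leq\rk\cV'|_Z\leq|X_m|-2m+O(1)<\rk\cV .
\]
Some nonzero element of $\cV$ therefore vanishes on $Z$, and it is a polynomial.
\end{proof}

The next lemma says that convergence on a further interval imposes a bounded number of conditions, even within a given subspace.

\begin{lemma}\label{lem:glue}
Let $J$ be an ideal over $b\in W$. Let $K$ be a minimal dependent set for $J$ that is also dependent for $J\cap A_W$, and fix $c\in K$. Let $\cE_m$ be the set of elements of $J_K$ whose column $c$ is supported in $[0,m]$. There is an integer $j$ such that the following hold for all $m\geq j$.
\begin{enumerate}
\item $m+1-j\leq\rk\cE_m\leq m+1$.
\item Let $\cG\subseteq\cE_m$ be a linear space that contains the pointwise limits of its sequences that are bounded above by an element of $\cG$. Then $\rk(\cG\cap A_W)\geq\rk\cG-j$.
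\end{enumerate}
\end{lemma}
\begin{proof}
Put $P=[0,m]\times\{c\}$, and let $S$ be the union of the other columns of $K$. By minimality of $K$, no nonzero element of $\cE_m$ vanishes on $P$. Choose $g\in J_K\cap A_W$ whose column $c$ is nonzero and finitely supported, and let $j$ be the width of that column. Its translates give (1).

For (2), let $\psi(i,c)=\lambda i$ on $P$, with $\lambda$ so large that the top term of column $c$ of $g$ is its only dominant term. Let $D\in A_W$ be the maximum of the translates of $g$ in $\cE_m$, each rescaled to have norm $0$ on $P$. Let $Z_1\subseteq P$ be the set of their top terms.

Given a finite $X\subseteq S$ and $t>0$, put $\psi(s)=-1-\max(D_s,-t)$ for $s\in X$. The elements of $\cE_m|_{P\cup X}$ vanishing on $Z_1$ form a space of rank at most $j$. Let $Z_2$ be the set that Lemma~\ref{lem:finite}(1) provides for this space. If an element of $\cE_m|_{P\cup X}$ has no dominant term in $Z_1$, then division by the translates of $g$ preserves its dominant terms. So every nonzero element has a dominant term in $Z_1\cup Z_2$. Consequently, every $f\in\cE_m$ that vanishes on $Z_2$ satisfies
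\begin{equation}\label{eq:glue}
f_s\leq\|f\|_{\psi,P}+1+\max(D_s,-t)\qquad\text{for }s\in X.
\end{equation}

Suppose that $q=\rk(\cG\cap A_W)<\rk\cG-j$. Choose $Z_0\subseteq P$ of size $q$ on which no nonzero element of $\cG\cap A_W$ vanishes. For each $X$ and $t$ there is an $f\in\cG$ that vanishes on $Z_0\cup Z_2$ and has $\|f\|_{\psi,P}=0$. By Lemma~\ref{lem:finite}(2), these elements are bounded above by one element of $\cG$. Let $X$ exhaust $S$ and let $t\to\infty$. A subsequence converges to a nonzero element of $\cG$ that vanishes on $Z_0$. By \eqref{eq:glue} this element is at most $D+1$ on $S$, so it lies in $A_W$. This is a contradiction.
\end{proof}

\subsection{Separating sheets.}

Suppose now that $V(I)$ is the disjoint union of two nonempty closed sets $\Gamma_1$ and $\Gamma_2$. In particular, $n\geq2$. We say that an ideal $J$ over $b$ is \emph{supported on $\Gamma_1$} if $\{b\}\times V(\bar J)\subseteq\Gamma_1$. We show that continuation over a short interval cannot move support onto $\Gamma_2$.

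\begin{prop}\label{prop:separate}
There is a cover of $\R$ by closed intervals $W_1,\ldots,W_N\subsetneq\R$ with the following properties. The interval $W_1$ is unbounded below, $W_N$ is unbounded above, and each $W_l\cap W_{l+1}$ has nonempty interior. If $J$ is a regular ideal over $b\in W_l$ that is supported on $\Gamma_1$, then at every point of $\Gamma_2$ lying over $W_l$, some element of $J\cap A_{W_l}$ has a single dominant term.
\end{prop}
\begin{proof}
By compactness, it suffices to find a suitable neighborhood $W$ of each $b_0\in[-\infty,\infty]$.

\emph{Step 1: the choice of $W$.} Choose a primitive $\xi\in M'$ that separates the points of $V(I)$ over $b_0$. If $b_0=\pm\infty$, we ask instead that $\xi$ restrict to distinct affine functions of $b$ on the distinct rays tending to $b_0$. Over a small closed neighborhood $\widetilde W$ of $b_0$, we can cover $\Gamma_2$ by finitely many strips
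\[
\eta(b)\leq\ang{w',\xi}\leq\eta'(b),
\]
with $\eta<\eta'$ affine, such that each strip misses $\Gamma_1$ and its boundary misses $V(I)$.

Write $(i,j)$ for $ix+j\xi$. By Theorem~\ref{thm:MR}(2) and (4), after shrinking $\widetilde W$ we have, for each strip, elements $g,g'\in I$ supported on $\Z x\oplus\Z\xi$ with $g_0=g'_0=0$. Their constant terms are their only dominant terms along the graphs of $\eta$ and $\eta'$, respectively. Let $W$ be a closed interval neighborhood of $b_0$ contained in the interior of $\widetilde W$.

Fix a strip, and define the subadditive functions
\[
\varphi(i,j)=\sup_{a\in\widetilde W}\,(ai+\eta(a)j),\qquad
\varphi'(i,j)=\sup_{a\in\widetilde W}\,(ai+\eta'(a)j),
\]
which may take the value $+\infty$. There is a $\delta>0$ such that $g_u+\varphi(u)\leq-\delta$ and $g'_u+\varphi'(u)\leq-\delta$ for all $u\neq0$ in the respective supports.

\emph{Step 2: a relation over $b$.} Let $J$ and $b\in W$ be as in the statement. By Theorem~\ref{thm:MR}(4), the variety of $\bar J\cap\T[\Z\xi]$ misses an interval $[\theta,\theta']$ with $\theta<\eta(b)$ and $\eta'(b)<\theta'$. Take a circuit of least width $k$ in this univariate ideal. By Lemma~\ref{lem:univariate}, it has the same single dominant term throughout $[\theta,\theta']$. Put $\lambda(i,j)=bi+\theta j$ and $\lambda'(i,j)=bi+\theta'j$. By regularity and (L2), and after decreasing $\delta$, there is an $f\in J$ supported in $-\kappa\leq j\leq k-\kappa$, for some $0\leq\kappa\leq k$, with
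\[
f_0=0,\qquad f_u+\lambda(u)\leq-\delta,\qquad f_u+\lambda'(u)\leq-\delta\qquad(u\neq0).
\]

Consider a block of at least $k$ consecutive columns $j$. Let $S$ be the union of its first $\kappa$ and its last $k-\kappa$ columns. Every position $u\notin S$ of the block is the dominant term of a translate of $f$ supported in the block. Dividing this translate by the others gives an element of $J$ that is supported on $S\cup\{u\}$ and is nonzero at $u$. So the $k$ columns of $S$ span the block in the matroid of $J$. Any $k$ consecutive columns are independent, so the columns of $S$ are independent too.

\emph{Step 3: a one-sided estimate.} Choose $e\geq\max(k,1)$ bounding $|j|$ on the supports of $g$ and $g'$. Put
\[
\cL=\{(i,j):-2e\leq j<-e\},\qquad\cR=\{(i,j):e<j\leq2e\}.
\]
Let $S_-$ be the union of the first $\kappa$ columns of $\cL$, and let $S_+$ be the union of the last $k-\kappa$ columns of $\cR$. Fix $C>0$, and define
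\[
\psi=\min(\varphi,\lambda+C),\qquad X_-=\{u\in\cL\smallsetminus S_-:\varphi(u)<\lambda(u)+C\}.
\]
The set $X_-$ is finite because $b$ is interior to $\widetilde W$. On any finite set of columns, $\psi-bi$ is bounded.

We claim that there is a set $Z_-\subseteq X_-\cup S_-$ with $|Z_-|\leq|X_-|$ and the following property. Every $F\in J$ that is supported on $X_-\cup S_-\cup\{0\}\cup\cR$ and vanishes on $Z_-$ satisfies
\begin{equation}\label{eq:left}
\|F\|_{\psi,\cL}\leq\max\big(F_0,\|F\|_{\psi,\cR}\big)-\delta.
\end{equation}

Since $\varphi-\lambda\geq(\eta(b)-\theta)j$, we can choose $R>3e$ such that $\varphi\geq\lambda+C$ for $j>R-e$. We work in the block $-2e\leq j\leq R$. Let $S'$ be the union of its last $k-\kappa$ columns. By Step 2, the space $\mathcal K$ of elements of $J$ supported on $X_-\cup S_-\cup S'$ has rank at most $|X_-|$. Let $Z_-$ be the set that Lemma~\ref{lem:finite}(1) provides for $\mathcal K|_{X_-\cup S_-}$ and $\psi$.

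Let $Z$ be the complement of $X_-\cup S_-\cup S'$ in the block, and let $z\in Z$. If $\psi(z)=\lambda(z)+C$, let $g^z$ be the translate of $f$ by $z$. Otherwise $\psi(z)=\varphi(z)$ and $z$ lies in a column with $-e\leq j\leq R-e$; in this case let $g^z$ be the translate of $g$ by $z$. In both cases $g^z$ is supported in the block. We have $\psi(z+u)\leq\psi(z)+\lambda(u)$ in the first case and $\psi(z+u)\leq\psi(z)+\varphi(u)$ in the second. So condition (i) of Lemma~\ref{lem:division} holds.

Let $\mu$ be the right side of \eqref{eq:left}. Division turns $F$ into an element $F'\in\mathcal K$ that agrees with $F$ outside $Z$ up to an error of norm at most $\mu$. Since $F$ vanishes on $Z_-$, we have $\|F'\|_{\psi,Z_-}\leq\mu$. By the choice of $Z_-$, the same bound holds on $X_-\cup S_-$. It then holds there for $F$ as well, which proves \eqref{eq:left}.

\emph{Step 4: combining the two sides.} Symmetrically, with $\psi'=\min(\varphi',\lambda'+C)$, we obtain finite sets $X_+,Z_+\subseteq\cR$ with $|Z_+|\leq|X_+|$, and the estimate
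\begin{equation}\label{eq:right}
\|F\|_{\psi',\cR}\leq\max\big(F_0,\|F\|_{\psi',\cL}\big)-\delta.
\end{equation}
By Step 2, the elements of $J$ supported on $\{0\}\cup X_-\cup X_+\cup S_-\cup S_+$ form a space of rank at least $1+|X_-|+|X_+|$. So one of them, say $F^C$, is nonzero and vanishes on $Z_-\cup Z_+$. We have $\psi\leq\psi'$ on $\cR$ and $\psi'\leq\psi$ on $\cL$. Hence \eqref{eq:left} and \eqref{eq:right} give
\[
\max\big(\|F^C\|_{\psi,\cL},\|F^C\|_{\psi',\cR}\big)\leq F^C_0-\delta.
\]
Rescale so that $F^C_0=0$. Then $F^C\leq\max(-\varphi,-\lambda-C)-\delta$ on $\cL$, and similarly on $\cR$. It follows that the supremum of the $F^C$ over all positive integers $C$ lies in $A_b$. A subsequence therefore converges to some $F\in J$, supported on $\{0\}\cup\cL\cup\cR$, with
\[
F_0=0,\qquad F\leq-\varphi-\delta\ \text{ on }\cL,\qquad F\leq-\varphi'-\delta\ \text{ on }\cR.
\]
Since $W$ lies in the interior of $\widetilde W$, we have $F\in A_W$. When $W$ is unbounded, the support condition holds because $\varphi$ and $\varphi'$ are infinite far enough along each column in the relevant direction. Finally, $j<0$ on $\cL$ and $j>0$ on $\cR$. So the constant term is the only dominant term of $F$ at every point of the strip over $W$.
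\end{proof}

\subsection{Curves.}\label{sub:curves}

We can now run the continuation argument.

\begin{theorem}\label{thm:curve}
Let $I$ be a one-dimensional tropical ideal that is determined at some $p\in V(I)$. Then $\Vtop(I)$ is connected.
\end{theorem}
\begin{proof}
Let $\Gamma_1$ be the connected component of $p$ in $V(I)$, and let $\Gamma_2$ be its complement. Suppose for contradiction that $\Gamma_2$ contains an edge. By Lemma~\ref{lem:onto}, $\Gamma_2$ then has a point over every $b\in\R$.

Call an ideal $J$ over $b$ \emph{good} if it is regular, it is supported on $\Gamma_1$, and the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item Every set of columns that supports a nonzero polynomial of $J$ also supports a nonzero element of $I$.
\item No circuit $f$ of $I$ has two terms in one column with the same value of $f_{i,c}+bi$.
\end{enumerate}
Condition (b) excludes only countably many $b$.

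\emph{Good ideals exist.} Let $\widetilde I$ be the metric closure of $I$ in the set of all series that decay for $\ang{p,\cdot}$. It is a translation-invariant linear space, and its elements are orthogonal to $L_p(I)$. Since $I$ is determined at $p$, we have $\widetilde I\cap\T[M]=I$.

Choose a small general $\epsilon>0$, and then a small compact interval $W$ around $\ang{p,x}$. Let $\xi$ run through a basis of $M'$ and its negatives, and put $\eta=\ang{p,\xi}+\epsilon$. By Theorem~\ref{thm:MR}(4), there is a $g\in I$ supported on $\Z x\oplus\Z\xi$ whose only dominant term on $W\times\{\eta\}$ is its constant term. Say its support lies in $j\geq-e$.

Divide $g$ by its own translates, with $Z=\{j\geq0\}\smallsetminus\{0\}$ and weight $\psi(i,j)=\max_{b\in W}bi+\eta j$. All series that occur are supported in $j\geq-e$, where $\psi\geq\ang{p,\cdot}-\epsilon e$. So the limit lies in $\widetilde I$. Its nonconstant terms have $-e\leq j<0$, so it lies in $H=\widetilde I\cap A_W$. Its constant term is its only dominant term at every point $w$ over $W$ with $\ang{w,\xi}\geq\eta$. Hence $H^b$ is supported in a small box around $p$, and this box misses $\Gamma_2$. By Lemma~\ref{lem:localize}, $H^b$ is good for general $b\in W$.

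\emph{Continuation.} Take $W_1,\ldots,W_N$ as in Proposition~\ref{prop:separate}. Let $J$ be a good ideal over $b\in W_l$, and let $b'\in W_l$ be general. By that proposition and Lemma~\ref{lem:localize}, the ideal $J'=(J\cap A_{W_l})^{b'}$ is good. We call it a \emph{continuation} of $J$ along $W_l$. Every minimal dependent set for $J'$ is the support of an element of $\bar J$. So the matroid of $J$ is a quotient of the matroid of $J'$, and the two are equal if their ranks are \cite[\S7.3]{Oxl11}.

The specialization $\bar I_b=\{\bar f_b:f\in I\}$ is a tropical ideal with finite variety. Its matroid does not depend on $b$, and its rank bounds the rank of the matroid of any good ideal. Choose a good ideal whose matroid has maximal rank. All of its iterated continuations then have the same matroid. Continuing to the left and then to the right, we get good ideals $J_l$ over points $b_l\in W_l\cap W_{l+1}$, for $1\leq l<N$, such that $J_l$ is a continuation of $J_{l-1}$ along $W_l$. The ideals $J_l$, $J_l\cap A_{W_l}$ and $J_l\cap A_{W_{l+1}}$ all have the same dependent sets.

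\emph{Algebraization.} By (b), a point of $\Gamma_2$ over $b_1$ gives a point of $V(\bar I_{b_1})$. This point is not in $V(\bar J_1)$, so $\bar I_{b_1}\subsetneq\bar J_1$. By (L2), there is a minimal dependent set $K$ for $J_1$ that supports no nonzero element of $I$.

Fix $c\in K$, and let $\cG_0$ be the space $\cE_m$ of Lemma~\ref{lem:glue} for $J_1$. Put $\cG_l=\cG_{l-1}\cap A_{W_l}$ for $1\leq l\leq N$. Each $\cG_l$ satisfies the closure hypothesis of that lemma. We have $\cG_1\subseteq J_1$ and, by induction,
\[
\cG_l\subseteq J_{l-1}\cap A_{W_l}\subseteq J_l\qquad\text{for }2\leq l<N.
\]
Apply Lemma~\ref{lem:glue} to $J_1$ and $W_1$, and then to $J_l$ and $W_{l+1}$ for each $l$. We get $\rk\cG_N\geq m-O(1)$. So for large $m$, the space $\cG_N$ has a nonzero element. This element lies in $A_{W_1}\cap A_{W_N}$, and so it is a polynomial of $J_1$ supported on the columns in $K$. This contradicts (a).
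\end{proof}

\subsection{The germ along a cell.}

From now on $I$ has arbitrary dimension $d\geq1$. For a $d$-dimensional cell $\sigma$ of $\Sigma(I)$, let $\sigma^\perp\subseteq M$ be the lattice of characters that are constant on $\sigma$. Let $\rec\sigma$ be the recession cone of $\sigma$, and put
\[
C_\sigma=\{u\in M:\ang{v,u}\leq0\text{ for all }v\in\rec\sigma\}.
\]

\begin{lemma}\label{lem:germ}
Let $p\in\relint\sigma$, and let $\Lambda\subseteq M$ be a subgroup with $\Lambda\cap\sigma^\perp=0$. There is a $\Lambda$-invariant set $S\subseteq M$ that meets each coset of $\sigma^\perp$ in a finite set and has the following properties. Let $Y$ be the linear space of those $y\in L_p(I)$ whose support meets $S$ in a finite set.
\begin{enumerate}
\item For each $s\in S$ there is an $e^s\in Y$ that is $0$ at $s$ and vanishes on $S\smallsetminus\{s\}$.
\item If $y\in L_p(I)$ is nonzero at $u$, then it is nonzero somewhere on $S\cap(u+C_\sigma)$.
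\item $Y\subseteq L_{p'}(I)$ for every $p'\in\relint\sigma$.
\item $Y|_E=L_p(I)|_E$ for every finite $E\subseteq M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a circuit of the matroid of the initial ideal at $p$, and let $u\in D$. Choose $E$ as in Theorem~\ref{thm:MR}(2), so large that $D$ is a circuit of the initial matroid of $I\cap\T^E$. Extend $D\smallsetminus\{u\}$ to a basis $B_E$ of this matroid, and take a nonzero $g\in I$ supported on $B_E\cup\{u\}$. The initial matroid is constant on $\relint\sigma$, so at every point of $\relint\sigma$ the set of dominant terms of $g$ is exactly $D$. It follows that $D\subseteq u+\sigma^\perp$ and that the support of $g$ lies in $u+C_\sigma$.

By Theorem~\ref{thm:MR}(4), each coordinate axis of $\sigma^\perp\cong\Z^{n-d}$ contains such a circuit. So if $Q\subseteq\sigma^\perp$ is a large cube, every $u\in\sigma^\perp\smallsetminus Q$ lies in a translate of one of these circuits whose other elements are closer to $Q$ in the $\ell^1$ distance. Let $B$ be a basis of $Q$ in the matroid. Choose a $\Lambda$-invariant set $T$ of representatives for $M/\sigma^\perp$, and put $S=T+B$. Circuits lie in cosets of $\sigma^\perp$, so $S$ is independent in the matroid of the initial ideal.

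Give $u\in\sigma^\perp$ height $0$ if $u\in B$, and height $1+\operatorname{dist}(u,Q)$ otherwise. Extend this to $M$ by translating by $T$. For each $u\notin S$ we then have an element $g^u\in I$ with $g^u_u=0$ whose dominant terms on $\relint\sigma$ are $u$ and some positions of smaller height. Up to translation, only finitely many elements $g^u$ occur. So there is a $\delta>0$ such that $g^u_m+\ang{p,m-u}\leq-\delta$ for every non-dominant term $m$.

Let $y\in L_p(I)$ be nonzero at $u\notin S$. Since $g^u\perp y$, there is an $m\neq u$ with $y_u\leq g^u_m+y_m$. Pass from $u$ to $m$, and repeat. Along the resulting chain, $y-\ang{p,\cdot}$ does not decrease. Each step either lowers the height or raises this function by at least $\delta$. The function is bounded above, so the chain ends at some $s\in S\cap(u+C_\sigma)$. Adding the inequalities along the chain gives
\[
y_u\leq y_s+\ang{p',u-s}\qquad\text{for all }p'\in\relint\sigma.
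\]
This proves (2) and (3). Only finitely many chains start at $u$ and have a bounded number of non-dominant steps. Hence:
\begin{enumerate}
\item[$(*)$] if $y\leq\ang{p,\cdot}$ and $y$ vanishes on a large enough finite subset of $S$, then $y_u$ is less than any prescribed real number.
\end{enumerate}

For (1), take a finite set $E\ni s$ and extend $S\cap E$ to a basis $B_E$ of the initial matroid of $I\cap\T^E$. There is a $y\in L(I)|_E$ that is $0$ at $s$ and vanishes on the rest of $B_E$. For $u\in E\smallsetminus B_E$, the position $u$ is dominant in the circuit supported on $B_E\cup\{u\}$. Orthogonality to this circuit gives $y_u\leq\ang{p,u-s}$. Let $e^s$ be a pointwise limit of these functions as $E$ grows.

For (4), let $y\in L_p(I)$, rescaled so that $y\leq\ang{p,\cdot}$, and let $S_0\subseteq S$ be finite. Eliminate each $s\in S\smallsetminus S_0$ using $y_s+e^s$, and pass to a limit. We obtain an element of $Y$ that agrees with $y$ up to $\sup_{s\notin S_0}(y_s+e^s)$. By $(*)$, this error tends to $-\infty$ on $E$ as $S_0$ grows. Since $Y|_E$ is closed, it contains $y|_E$.
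\end{proof}

By (3) and (4), the ideal $I_{(p)}$ is the same for all $p\in\relint\sigma$. We denote it by $I_\sigma$. Its variety contains $\sigma$, so it has dimension $d$. In particular, an irreducible tropical ideal is determined at every relative interior point of every $d$-dimensional cell.

\subsection{From curves back to varieties.}

\begin{defi}\label{def:transverse}
Let $A\subseteq N_\R$ be an affine subspace of codimension $r$ whose direction space $A_0$ is rational. We call $A$ \emph{transverse} to $I$ if the following two conditions hold.
\begin{enumerate}
\item $A$ meets no cell of $\Sigma(I)$ of dimension less than $r$.
\item $\dim(A_0\cap U)=\max(0,\dim U-r)$ whenever $U$ is the direction space of a cell, or the span of a face of the recession cone of a cell.
\end{enumerate}
\end{defi}

A transverse subspace that meets a cell meets its relative interior, and a small translation does not change which cells it meets.

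Suppose that $A$ is transverse of codimension $d-1$, and let $\Lambda=A_0^\perp\cap M$. We call $A$ \emph{general} if no circuit of $I$ has two terms in the same coset of $\Lambda$ that take equal values on $A$. This excludes countably many hyperplanes in the space of translates of $A$. Specializing the characters in $\Lambda$ to their values on $A$ gives a tropical ideal $I|_A$, by Theorem~\ref{thm:MR}(5). If $A$ is general, then the dominant terms of a circuit lie in distinct cosets of $\Lambda$. So $V(I|_A)=V(I)\cap A$, and $I|_A$ is one-dimensional.

\begin{prop}\label{prop:descent}
Let $A$ be general and transverse of codimension $d-1$. Let $\sigma$ be a $d$-dimensional cell such that $\sigma\cap A$ is unbounded, and let $p\in A\cap\relint\sigma$. If $I$ is determined at $p$, then so is $I|_A$.
\end{prop}
\begin{proof}
We may assume that $d\geq2$ and, after rescaling the variables, that $p=0$. Then $I|_A\subseteq\T[M/\Lambda]$ is obtained by taking maxima over cosets of $\Lambda$. Choose a nonzero $v\in A_0\cap\rec\sigma$. By transversality, $\rec\sigma$ has dimension $d$, the vector $v$ lies in its relative interior, and $\Lambda\cap\sigma^\perp=0$. Take $S$ and $Y$ as in Lemma~\ref{lem:germ}.

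Let $c_1,\ldots,c_r\in M$ have distinct images forming an independent set in the matroid of $I|_A$. We claim that for each $l$ there is a $y^l\in Y$ that vanishes on $c_a+\Lambda$ for all $a<l$ and does not vanish on $c_l+\Lambda$.

Suppose that $l$ is the first index for which this fails. Put $X=\{c_1,\ldots,c_l\}+\Lambda$. Identify $\Lambda$ with $\Z^{d-1}$, and put $E_m=\{c_1,\ldots,c_l\}+[0,m)^{d-1}$. For $t\in\R$, let $Y_t$ be the space of those $y\in Y$ whose support in $S$ lies in $\{\ang{v,\cdot}\geq-t\}$. It is $\Lambda$-invariant. Put
\[
S_t(u)=\{s\in S\cap(u+C_\sigma):\ang{v,s}\geq-t\}.
\]
This set is finite because $v$ is interior to $\rec\sigma$, and $S_t(u+\lambda)=S_t(u)+\lambda$ for $\lambda\in\Lambda$. So for fixed $t$, the sets $\{u\in X:s\in S_t(u)\}$ have uniformly bounded diameter. In particular, by Lemma~\ref{lem:germ}(2), every element of $Y$ has finite support on $X$.

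Choose $t_0$ with $y^1,\ldots,y^{l-1}\in Y_{t_0}$. We show that for each fixed $t\geq t_0$,
\begin{equation}\label{eq:density}
\rk Y_t|_{E_m}=(l-1)m^{d-1}+O(m^{d-2}).
\end{equation}
For the lower bound, translate each $y^a$ so that the lexicographically first point of its support on $c_a+\Lambda$ runs through $E_m\cap(c_a+\Lambda)$. These translates form a triangular family.

For the upper bound, let $Y'$ be the space of elements of $Y_t$ whose support in $S$ lies in $\bigcup_{u\in E_m}S_t(u)$. Any other $s\in S$ in the support of an element of $Y_t$ can be eliminated using $e^s$, which vanishes on $E_m$. So $Y'|_{E_m}=Y_t|_{E_m}$. On $X$, the elements of $Y'$ are supported within bounded distance of $E_m$. By the choice of $l$, those that vanish on the first $l-1$ cosets vanish on all of $X$. Now (L1) gives the upper bound.

By \eqref{eq:density}, there is a finite $D\subseteq X$ with $\rk Y_{t_0}|_D<|D|$. On the other hand, $X$ supports no nonzero element of $I=I_{(p)}$. So Lemma~\ref{lem:germ}(4) gives $Y|_D=\T^D$. For each $u\in D$, choose an element of $Y$ whose support meets $D$ exactly in $u$. These finitely many elements lie in $Y_{t_1}$ for some $t_1\geq t_0$.

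Translate $D$ by a sufficiently sparse sublattice of finite index in $\Lambda$. For some $\epsilon>0$ and all large $m$, we obtain a union $D_m\subseteq E_m$ of at least $\epsilon m^{d-1}$ disjoint translates of $D$ with
\[
\rk Y_{t_1}|_{D_m}=|D_m|,\qquad\rk Y_{t_0}|_{D_m}\leq|D_m|-\epsilon m^{d-1}.
\]
Since $Y_{t_0}\subseteq Y_{t_1}$, (L1) gives $\rk Y_{t_1}|_{E_m}\geq\rk Y_{t_0}|_{E_m}+\epsilon m^{d-1}$. This contradicts \eqref{eq:density} and proves the claim.

The supremum $\bar y^l$ of the $\Lambda$-translates of $y^l$ is bounded above, is $\Lambda$-invariant and lies in $L(I)$. Since $A$ is general, $\bar y^l$ is orthogonal, as a function on $M/\Lambda$, to the specialization of every circuit of $I$. So $\bar y^l\in L_p(I|_A)$. These functions are triangular on the images of $c_1,\ldots,c_r$, which are therefore independent for $(I|_A)_{(p)}$. Thus the nested ideals $I|_A\subseteq(I|_A)_{(p)}$ have the same matroid, and they are equal by (L2).
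\end{proof}

\begin{theorem}\label{thm:main}
Let $I$ be a tropical ideal of dimension $d\geq1$, and let $\sigma$ be a cell of $\Sigma(I)$ whose recession cone has dimension $d$. Suppose that $I=I_\sigma$.
\begin{enumerate}
\item If $A$ is transverse of codimension $d-1$ and $\sigma\cap A$ is unbounded, then $\Vtop(I)\cap A$ is connected.
\item $\Vtop(I)$ is connected through codimension one.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) After a small translation we may assume that $A$ is general. By Proposition~\ref{prop:descent}, the ideal $I|_A$ is determined at a point. Since $\Vtop(I|_A)=\Vtop(I)\cap A$, Theorem~\ref{thm:curve} applies.

(2) Choose a transverse $A$ of codimension $d-1$ that meets $\relint\sigma$ and whose direction space contains a nonzero vector of $\relint(\rec\sigma)$. Divide the $d$-dimensional cells into classes that are connected through codimension one. Each class is balanced. The projection to $N_\R/A_0$, together with one general linear function, is injective on each $d$-dimensional cell. So by Lemma~\ref{lem:onto}, every class meets $A$. Distinct classes meet only in cells of dimension at most $d-2$, and $A$ avoids these cells. By (1), there is only one class.
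\end{proof}

We can now deduce the results stated in the introduction. The first corollary contains Theorem~\ref{thm:B}, and Theorem~\ref{thm:A} is its case $A=N_\R$.

\begin{coro}\label{coro:bertini}
Let $I$ be a tropical ideal of dimension $d\geq1$ with $I=I_\sigma$ for every $d$-dimensional cell $\sigma$. This holds if $I$ is irreducible, and also if $I$ is as in Example~\ref{ex:classical}. If $A$ is transverse of codimension less than $d$, then $\Vtop(I)\cap A$ is connected through codimension one.
\end{coro}
\begin{proof}
A transverse intersection of a balanced complex with a rational affine subspace is balanced \cite[\S3.6]{MS15}. Choose a transverse $A'\subseteq A$ of codimension $d-1$ in $N_\R$. By Lemma~\ref{lem:onto}, the curve $\Vtop(I)\cap A'$ is nonempty and has an unbounded edge $\sigma\cap A'$. By transversality, $\rec\sigma$ has dimension $d$. So the curve is connected, by Theorem~\ref{thm:main}(1). The argument for Theorem~\ref{thm:main}(2) now applies to the complex $\Vtop(I)\cap A$ and its slice by $A'$.
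\end{proof}

\begin{coro}\label{coro:components}
Let $I$ be any tropical ideal of dimension $d\geq1$.
\begin{enumerate}
\item If $\sigma$ is a cell whose recession cone has dimension $d$, then $\Vtop(I_\sigma)$ contains $\sigma$ and is connected through codimension one.
\item Let $\Sigma_1$ be a maximal union of $d$-dimensional cells that is connected through codimension one. Then $\Sigma_1$ contains $\Vtop(J)$ for some irreducible tropical ideal $J\supseteq I$ of dimension $d$.
\end{enumerate}
\end{coro}
\begin{proof}
(1) The cells of $\Sigma(I_\sigma)$ cover $\sigma$. So for one of them, say $\sigma'$, the recession cone of $\sigma\cap\sigma'$ has dimension $d$. The ideal $I_\sigma$ is determined at every point of $\relint\sigma$, and hence at a point of $\relint\sigma'$. Apply Theorem~\ref{thm:main}(2) to $I_\sigma$ and $\sigma'$.

(2) The complex $\Sigma_1$ is balanced, so by Lemma~\ref{lem:onto} it contains a cell $\sigma$ as in (1). It meets the other $d$-dimensional cells of $\Sigma(I)$ in dimension at most $d-2$. So (1) gives $\Vtop(I_\sigma)\subseteq\Sigma_1$. By the ascending chain condition, we can take $J$ maximal among the $d$-dimensional tropical ideals containing $I_\sigma$.
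\end{proof}

\end{document}
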